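\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular Riemannian foliations and Weyl's law]{Singular Riemannian foliations and the second term in Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the spectrum of the Laplacian on functions that are constant along the leaves of a singular Riemannian foliation of a closed manifold $M$. Let $X$ be the space of leaf closures, $m\geq1$ its dimension, and $N(\la)$ the number of eigenvalues not exceeding $\la^2$. Weyl's law
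\[
N(\la)\sim c_m\vol(X)\,\la^m,\qquad c_m=(2\pi)^{-m}\vol\{\xi\in\R^m:|\xi|\le 1\},
\]
is due to Donnelly \cite{Do} and Br\"uning--Heintze \cite{BH} for the orbits of a compact group, and to Richardson \cite{Ri} for regular foliations. Lin--Mendes--Radeschi \cite{LMR} proved it for singular foliations with closed leaves and basic mean curvature. For group actions, Ramacher \cite{Ra2} bounded the remainder by $\la^{m-1}$ times a power of $\log\la$, using his partial desingularization of the critical set of the moment map \cite{Ra1}. A foliation, however, need not come from a group, not even infinitesimally, see Radeschi \cite{Rad}. There is then no moment map, and to our knowledge neither a remainder estimate nor a second term has been known in this generality. The difficulty is that the curvature of $X$ and the mean curvature of the leaves may blow up along a whole hierarchy of strata.

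We shall show that the iteration of \cite{Ra1}, which alternates between monoidal transformations and reductions to slices, can be carried out without a group if it is applied to the metric instead of a phase function. As in \cite{Ra1}, a monoidal transformation with radial variable $\tau$ replaces the large parameter $\la$ by $\tau\la$, and the point is that all estimates stay uniform up to $\tau=0$. For every singular Riemannian foliation, with no condition on the mean curvature, this gives the optimal remainder $O(\la^{m-1})$. If the periodic billiard trajectories in $X$ have measure zero, it gives
\[
N(\la)=c_m\vol(X)\,\la^m+\frac{c_{m-1}}4\,\la^{m-1}\int_{\partial X}(1-b)\,d\vol_{m-1}+o(\la^{m-1}),
\]
where $b$ is the amount by which the leaf dimension drops at a boundary point. In the mean, the same formula holds unconditionally. For foliations of round spheres it determines the second Laurent coefficient of the Hilbert series of the basic polynomials, the first one having been found in \cite{LMR}. The precise statements are in Section \ref{sec:main}.

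Blow-ups and rescalings of foliations have been used for geometric purposes by Alexandrino \cite{Al} and Lytchak--Thorbergsson \cite{LT}. The idea of summing local Weyl laws at varying scales goes back to Seeley \cite{Se} and Ivrii \cite{Iv}. Our use of non-periodicity follows Duistermaat--Guillemin \cite{DG}, Ivrii \cite{Iv}, and Safarov--Vassiliev \cite{SV}.

\section{Singular Riemannian foliations and the basic Laplacian}

A singular Riemannian foliation $\F$ of a complete connected Riemannian manifold $Y$ is a partition into connected immersed submanifolds, the leaves, with two properties. The tangent spaces of the leaves are spanned by smooth vector fields that are everywhere tangent to the leaves, and a geodesic perpendicular to one leaf is perpendicular to all leaves it meets. By Alexandrino--Radeschi \cite{AR}, the leaf closures form such a foliation again. Continuous functions cannot distinguish the two, so we may restrict ourselves to compact leaves.

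Holonomy will force us to admit disconnected leaves. By a \emph{model} we mean a triple $(Y,\F,K)$, where $\F$ has compact leaves, and $K$ is a compact group of isometries which permutes the leaves and whose identity component preserves each leaf. The fibers of
\[
\pi_Y:Y\longrightarrow (Y/\F)/K
\]
are equidistant compact submanifolds with a bounded number of components. We endow the quotient with the distance between fibers, so that $\pi_Y$ maps balls onto balls of the same radius. Isometric actions of compact groups are examples.

A model is \emph{linear} if $Y=V$ is a Euclidean space and $\{0\}$ is a fiber. In this case the positive dilations permute the fibers, and the one-point fibers form a subspace $V_0$. Every fiber has the form $v_0+F$, where $v_0\in V_0$ and $F$ is a fiber contained in a sphere about $0$ in $V_1=V_0^\perp$. For trivial $K$ see Molino \cite{Mo}, Chapter 6; in general one passes to the $K$-fixed vectors. We write $B_\eps$ for the open ball of radius $\eps$ about $0$.

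\begin{lemma}[Slice theorem]\label{lem:slice}
Let $F$ be a fiber of a model, $p\in F$, and $V=N_pF$. Then $V$ carries a linear model such that, for small $\eps>0$, the map $\pi_V(v)\mapsto\pi_Y(\exp_pv)$ identifies $\pi_V(B_\eps)$ with the $\eps$-ball about $\pi_Y(p)$. The $\eps$-tube about $F$ has smooth local trivializations $U\times B_\eps$, $U\subset F$, in which $\pi_Y(q,v)=\pi_V(v)$.
\end{lemma}

\begin{proof}
For trivial $K$ this is the slice theorem of Mendes--Radeschi \cite{MR}. There, $V$ carries the infinitesimal foliation together with the linear holonomy, and the trivializations come from orthogonal trivializations of the normal bundle. In general, let $L$ be the leaf through $p$, and transport the trivializations from $L$ to the other components of $F$ by $K$. On $V$ take the infinitesimal foliation and the group $K'$ of all linear isometries preserving each fiber of $\pi_Y\circ\exp_p|_{B_\eps}$. If $k\in K$ preserves $L$, then $dk_p$ followed by a trivialization at $kp$ belongs to $K'$. These elements and the holonomy act transitively on the components of each fiber.
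\end{proof}

From now on, fix a model $\pi:M\to X$ with $M$ closed and of dimension $n$. Let $m\ge1$ be the least codimension of a fiber; it is attained on a dense set. Then $X$ is an $m$-dimensional Alexandrov space, so that balls of radius $h$ have $m$-dimensional Hausdorff measure $O(h^m)$, see Burago--Gromov--Perelman \cite{BGP}.

For $x\in X$, let $V=V_0\oplus V_1$ be the slice at a point over $x$. The tangent cone at $x$ is $V_0\times\pi_V(V_1)$. Its second factor contains no line, since two fibers in the unit sphere at distance $2$ are single points. Hence $l(x)=\dim V_0$ is a metric invariant. If $l(x)=m$, then $V_1=0$. If $l(x)=m-1$, some fiber in $V_1$ is open in its sphere, so that the fibers in $V_1\simeq\R^{b+1}$ are the spheres about the origin. The number $b=b(x)\geq 0$ is the drop of the fiber dimension at $x$. We put
\[
X_0=\{l=m\},\qquad \partial X=\{l=m-1\},\qquad \Sigma=\{l\le m-2\},
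\]
and denote the Riemannian measures of $X_0$ and $\partial X$ by $\vol$ and $\vol_{m-1}$.

For a continuous function $u$ on a metric space, let
\[
|du|(x)=\limsup_{x'\to x}\frac{|u(x')-u(x)|}{\dist(x,x')}.
\]
Then $|d(u\circ\pi)|=|du|\circ\pi$. Let $\mu$ be the image under $\pi$ of the volume of $M$. The \emph{basic Laplacian} $\Delta\geq0$ is the operator in $L^2(X,\mu)$ associated with the closure of the form
\[
\int_X|du|^2\,d\mu=\int_M|d(u\circ\pi)|^2,\qquad u\text{ Lipschitz}.
\]
By Rellich's theorem it has a real orthonormal basis of eigenfunctions $u_j$ with eigenvalues $\la_j^2$, $\la_j\ge0$, and we set $N(\la)=\#\{j:\la_j\le\la\}$. If the mean curvature is basic, averaging over the fibers commutes with the Laplacian of $M$, and $\Delta$ is the restriction of the latter studied in \cite{LMR}.

The only estimate we need close to $\Sigma$ is the following.

\begin{lemma}\label{lem:apriori}
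There is a constant $C$ such that for all $x\in X$ and $\la\ge1$
\[
\int_{B(x,1/\la)}\sum_{\la_j\le\la}u_j^2\,d\mu\le C.
\]
\end{lemma}

\begin{proof}
We adapt the segment inequality of Cheeger--Colding \cite{CC}. Let $F=\pi^{-1}(x)$. Write the volume of $M$ as $\Theta(\xi,r)\,dr\,d\xi$, where $\xi$ is a unit normal to $F$ and $r$ runs up to the cut point. The function $H=\partial_r\log\Theta$ satisfies the Riccati inequality $H'+H^2/n\le C$. Whatever its initial behavior, this forces $H\le C'/r$ with $C'$ depending only on $M$. Hence $\Theta(\xi,r)\le C\,\Theta(\xi,sr)$ for $1/2\le s\le1$.

Almost every $q\in M$ is joined to $F$ by a unique shortest geodesic. Its projection is the only shortest path $c_{xx'}:[0,1]\to X$ from $x$ to $x'=\pi(q)$, because every such path lifts through $q$. Therefore, for $f\ge0$,
\[
\int_{B(x,R)}f(c_{xx'}(s))\,d\mu(x')\le C\int_{B(x,R)}f\,d\mu,\qquad 1/2\le s\le1.
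\]
Taking $s=1/2$ and $f=1_{B(x,R/2)}$ shows that $\mu$ is doubling. If $x,x'$ lie in a ball $B$ of radius $R$ and $u$ is Lipschitz, then $|u(x)-u(x')|^2\le4R^2\int_0^1|du|^2(c_{xx'}(s))\,ds$. Integrating, and interchanging $x$ and $x'$ for $s<1/2$, we get the Poincar\'e inequality
\[
\int_B\int_B|u(x)-u(x')|^2\,d\mu\,d\mu\le CR^2\mu(B)\int_{3B}|du|^2\,d\mu .
\]
Our form is a strongly local regular Dirichlet form whose intrinsic distance is that of $X$. For such forms, doubling and the Poincar\'e inequality imply the heat kernel bound $p_t(y,y)\le C/\mu(B(y,\sqrt t))$, see Sturm \cite{St}. Since $\sum_{\la_j\le\la}u_j(y)^2\le 3\,p_{\la^{-2}}(y,y)$, the lemma follows by doubling.
\end{proof}

\section{The desingularization process}

Let $W$ be an open union of fibers in a model $Y$. A \emph{chart of scale $\tau>0$} consists of a map $\kappa:W\to X$, a smooth metric $g$ on $W$, and a smooth positive density $\omega$ on $W$, such that

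\medskip
\begin{tabular}{ll}
(I)& $\kappa$ is $\pi_Y$ followed by a homeomorphism onto an open subset of $X$;\\[2pt]
(II)& $|d(u\circ\kappa)|_g=\tau\,|du|\circ\kappa$ for all continuous functions $u$ on $\kappa(W)$;\\[2pt]
(III)& $\kappa_*\omega$ is a constant multiple of $\mu|_{\kappa(W)}$.
\end{tabular}
\medskip

\noindent
The metric $g$ need not be the metric of the model. Applying (II) to distance functions gives $\dist(\kappa(v),\kappa(v'))\le\tau\dist_g(v,v')$. A family of charts is \emph{bounded} if its members have the same $Y$ and $W$, and the pairs $(g,\omega)$ lie in a compact set of metrics and positive densities for the $C^\infty$ topology. The scales are not restricted. The map $\pi$ is a chart of scale $1$, and we now describe three operations that turn bounded families into bounded families.

\subsection*{Reduction}
Let $p\in W$. Apply Lemma \ref{lem:slice}, using the metric of the model and a tube contained in $W$, and put $\kappa'=\kappa\circ\exp_p:B_\eps\to X$. Then $\kappa(q,v)=\kappa'(v)$ in each trivialization $U\times B_\eps$. Fix one with $p\in U$. Define $g'$ at $v$ by requiring the differential of $U\times B_\eps\to B_\eps$ at $(p,v)$ to be a Riemannian submersion from $g$ to $g'$. This gives (II).

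To define $\omega'$, split $\omega$ by a fixed partition of unity on the fiber through $p$, integrate each part over $U$ in a trivialization, and add the results. This gives (III). Thus $\kappa'$ is a chart of scale $\tau$ in a linear model, and $(g',\omega')$ depends continuously on $(g,\omega)$.

\subsection*{Monoidal transformation}
Let $\kappa$ be a chart on a ball $B_\eps\subset V_0\oplus V_1$ in a linear model. We blow up the center $V_0$, parametrizing the result by
\[
\zeta_{v_0,\sigma}(v)=v_0+\sigma v,\qquad v\in B_2,\quad v_0\in V_0,\quad |v_0|\le\eps/8,\quad 0<\sigma\le\eps/8.
\]
These maps send fibers to fibers. Hence $\kappa\circ\zeta_{v_0,\sigma}$, together with $\sigma^{-2}\zeta_{v_0,\sigma}^*g$ and $\sigma^{-\dim V}\zeta_{v_0,\sigma}^*\omega$, is a chart of scale $\sigma\tau$. The new metric has the coefficients $g_{ik}(v_0+\sigma v)$, and similarly for the density. Both stay smooth and non-degenerate on the exceptional divisor $\sigma=0$, so that they play the role of the weak transforms in \cite{Ra1}. In particular, all the charts obtained in this way from a bounded family form a bounded family.

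\subsection*{Passage to elementary charts}
We call a chart \emph{elementary} if it is of one of two kinds. An \emph{interior chart} has domain $B_1\subset\R^m$ and one-point fibers. A \emph{boundary chart} has domain $B_1\subset\R^{m-1}_y\times\R^{b+1}_z$, its fibers are the orbits of $O(b+1)$, the data $g,\omega$ are invariant, and
\begin{equation}\label{eq:fermi}
g=\sum g_{ik}(y,z)\,dy_i\,dy_k+|dz|^2 .
\end{equation}
Consider a bounded family of charts on a ball in $V_0\oplus V_1$. If $\dim V_0=m$, a fixed dilation turns it into a family of interior charts.

Suppose that $\dim V_0=m-1$. By (II), $|df|_g$ is $O(b+1)$-invariant for every smooth invariant $f$. The dual metric is therefore invariant on the conormal spaces of the orbits with $z\neq0$, and by continuity on all covectors at $z=0$. Condition (II) involves the dual metric only on these covectors. We may thus average the dual metric and the density over $O(b+1)$.

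Next, introduce equivariant Fermi coordinates $(y,z)$ about the fixed set, and write $z=r\theta$ with $\theta\in S^b$. By the Gauss lemma and the invariance under the stabilizer of $\theta$, the directions of $y$, $r$ and $\theta$ are mutually orthogonal. Replacing the $\theta$-part of the metric by $r^2d\theta^2$ does not affect (II), and yields \eqref{eq:fermi}. By compactness, all this can be done on a ball of uniform size. After a fixed dilation we obtain a bounded family of boundary charts.

In both cases the new chart has scale $c\tau$ with a fixed $0<c\le 1$, and its image of $B_{1/2}$ contains the old image of a fixed ball about $0$.

By (II), the image of a boundary chart is locally isometric to a half ball with the metric $\tau^2(\sum g_{ik}dy_idy_k+dr^2)$. It follows that $X\setminus\Sigma$ is the union of the images of all elementary charts. It is open in $X$, and is a Riemannian manifold with totally geodesic boundary $\partial X$. The number $b$ of a boundary chart agrees with $b(x)$, both being the order to which $d\mu/d\vol$ vanishes at $\partial X$.

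\section{Iteration along the strata. The first fundamental theorem}

We now iterate these operations and count the charts that arise. Put $\alpha=m-3/2$.

\begin{theorem}\label{thm:1}
There are at most countably many elementary charts $\kappa_i$ of scales $\tau_i\le1$, belonging to finitely many bounded families, such that $\sum_i\tau_i^{\alpha}<\infty$, and such that for $0<h\le1$ the set
\[
X\setminus\bigcup_{\tau_i\ge h}\kappa_i(B_{1/2})
\]
can be covered by at most $Ch^{-\alpha}$ balls of radius $h$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be a bounded family of charts with domain $W$. Call $A\subset W$ \emph{resolvable} if there are a constant $C$ and a finite union $\mathcal E$ of bounded families of elementary charts with the following property. For every $\kappa\in\mathcal K$, of scale $\tau$ say, there are charts $\kappa_i\in\mathcal E$ of scales $\tau_i\le\tau$ such that
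\begin{enumerate}
\item[(a)] $\sum_i\tau_i^\alpha\le C\tau^\alpha$;
\item[(b)] for $0<h\le\tau$, the set $\kappa(A)\setminus\bigcup_{\tau_i\ge h}\kappa_i(B_{1/2})$ is covered by at most $C(\tau/h)^\alpha$ balls of radius $h$.
\end{enumerate}
Subsets and finite unions of resolvable sets are resolvable. We claim that, for every model and every $\mathcal K$, each $p\in W$ has a resolvable neighborhood. The theorem then follows by taking $\mathcal K=\{\pi\}$.

Define the \emph{complexity} of a linear model as the pair consisting of its dimension and the maximal number of components of its fibers, ordered lexicographically. We use induction on the complexity of the slice $V=V_0\oplus V_1$ at $p$. After a reduction we may assume that $W=B_\eps\subset V$ and $p=0$. Put $l=\dim V_0$.

If $l\ge m-1$, a single elementary chart of scale $c\tau$ suffices for a small ball $A$. Indeed, the set in (b) is empty for $h\le c\tau$, and is covered by boundedly many balls for $c\tau<h\le\tau$.

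Let $l\le m-2$, so that $\alpha-l\geq1/2$, and consider the compact set
\[
A'=\{v^0+v^1\in V_0\oplus V_1:\ |v^0|\le1,\ 1/2\le|v^1|\le1\}\subset B_2 .
\]
The fiber $F$ through a point of $A'$ is not a single point. If $\dim F>0$, the slice at this point has smaller dimension than $V$. If $F$ is finite, the fibers near $F$ have $\#F\ge2$ times as many components as the corresponding fibers of the slice. In both cases the complexity has dropped. By induction and compactness, $A'$ is resolvable for the bounded family of all $\kappa\circ\zeta_{v_0,\sigma}$ with $\kappa\in\mathcal K$.

Let $\sigma$ run through the numbers $2^{-j}\eps/8$, $j\ge0$. For each $\sigma$, let $v_0$ run through a $\sigma$-net in $V_0\cap B_{\eps/8}$ with $O(\sigma^{-l})$ elements. The sets $\zeta_{v_0,\sigma}(A')$ cover $B_{\eps/8}\setminus V_0$. Collecting the elementary charts attached to all of them, we get
\[
\sum_i\tau_i^\alpha\le C\sum_\sigma\sigma^{-l}(\sigma\tau)^\alpha\le C'\tau^\alpha ,
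\]
which is (a). As for (b), the pieces with $\sigma\tau\ge h$ require at most $C\sum_\sigma\sigma^{-l}(\sigma\tau/h)^\alpha\le C'(\tau/h)^\alpha$ balls. The rest of $B_{\eps/8}$ lies within distance $h/\tau$ of $V_0$. Since $\kappa$ is $C\tau$-Lipschitz on $B_{\eps/8}$, the image of this rest is covered by $C(\tau/h)^l\le C(\tau/h)^\alpha$ balls. Thus $B_{\eps/8}$ is resolvable.
\end{proof}

\section{Phase analysis in the elementary charts. The second fundamental theorem}

Define the spectral function $e(x,\la)$ on $X_0$ by
\[
e(\cdot,\la)\,d\vol=\sum_{\la_j\le\la}u_j^2\,d\mu .
\]
Near $\partial X$ we shall compare it with its flat counterpart. With the Bessel function of order $\nu=(b-1)/2$, put
\[
G_\nu(R)=\int_0^R\Big(sJ_\nu(s)^2-\frac1\pi\Big)ds,\qquad
\Phi_b(R)=c_{m-1}\int_0^1(1-s^2)^{\frac{m-1}2}G_\nu'(Rs)\,ds,
\]
where $c_0=1$. For an interior chart $\kappa$ set $e^\kappa(x,\la)=c_m\la^m$. For a boundary chart of scale $\tau$ set
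\[
e^\kappa(x,\la)=\la^m\big(c_m+\Phi_b(\la\tau|z|)\big),\qquad x=\kappa(y,z).
\]

\begin{theorem}\label{thm:2}
For every bounded family of elementary charts there is a constant $C$ such that each member $\kappa$, of scale $\tau$, satisfies
\begin{equation}\label{eq:local}
|e(x,\la)-e^\kappa(x,\la)|\le C\,\tau^{-1}\la^{m-1},\qquad x\in\kappa(B_{1/2})\cap X_0,\quad\la\ge1/\tau.
\end{equation}
Moreover, for each fixed $x\in X_0$,
\begin{equation}\label{eq:mean}
\int_0^\Lambda\big(e(x,\la)-c_m\la^m\big)\,d\la=o(\Lambda^m).
\end{equation}
\end{theorem}

\begin{proof}
Dividing distances by $\tau$ multiplies $\la$ by $\tau$, and $e$, $e^\kappa$ by $\tau^m$. We may therefore take $\tau=1$, as long as our constants depend only on $(g,\omega)$.

By (II) and (III), a constant multiple of $u\mapsto(\omega/d\vol_g)^{1/2}\,u\circ\kappa$ identifies $L^2(\kappa(B_1),\mu)$ unitarily with the invariant functions in $L^2(B_1,d\vol_g)$. It turns $\Delta$ into $P=\Delta_g+q$, where $q$ is invariant and varies in a bounded subset of $C^\infty(B_1)$. Invariant test functions belong to the domain of $\Delta$, and the $u_j$ become smooth functions. Solutions of $(\partial_t^2+P)w=0$ with smooth invariant data supported in $B_{2/3}$ remain supported in $B_{3/4}$ for $|t|\le\delta$, with a uniform $0<\delta\le1$. By uniqueness they coincide with the solutions of $(\partial_t^2+\Delta)w=0$.

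Let $f$ be even with $\hat f\in C_c^\infty(-\delta,\delta)$, and let $K_f$ be the kernel of $(2\pi)^{-1}\int\hat f(t)\cos(t\sqrt P)\,dt$, defined by the local Cauchy problem. We treat a boundary chart. For an interior chart one evaluates $K_f$ on the diagonal and omits the integrals over spheres. Since $\kappa_*d\vol_g=|S^b|\,r^b\,d\vol$, we have at $x=\kappa(y,z)$, $|z|=r$,
\begin{equation}\label{eq:trace}
\int f(s)\,d_se(x,s)=\frac{r^b}{|S^b|}\int_{S^b}\int_{S^b}K_f\big((y,r\theta),(y,r\theta')\big)\,d\theta\,d\theta' .
\end{equation}
For small $\delta$ and large $J$, Hadamard's parametrix gives
\begin{equation}\label{eq:had}
K_f(p,p')=\sum_{j=0}^J\frac{a_j(p,p')}{(2\pi)^{m+b}}\int_{\R^{m+b}}e^{i\langle w,\xi\rangle}(D^jf)(|\xi|)\,d\xi+\int\hat f(t)R(t,p,p')\,dt,
\end{equation}
see H\"ormander \cite{Ho}, Section 17.4. Here $D=s^{-1}\partial_s$, and $w$ is any vector of length $\dist_g(p,p')$. The $a_j$ are smooth, $a_0(p,p)=1$, and $R$ is of class $C^1$ and vanishes at $t=0$. The $a_j$ solve transport equations and $R$ is controlled by energy estimates, so that all bounds are uniform in a bounded family.

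Write $\xi=(\xi',\xi'')\in\R^{m-1}\times\R^{b+1}$. By \eqref{eq:fermi}, we may take $w=(0,r\theta-r\theta')$ in \eqref{eq:trace}. The phase then factorizes as
\[
\langle w,\xi\rangle=r|\xi''|\cdot\big\langle\theta-\theta',\xi''/|\xi''|\big\rangle .
\]
The second factor is a Morse function on $S^b\times S^b$. By stationary phase, the integral of $e^{i\langle w,\xi\rangle}a(\theta,\theta')$ over $S^b\times S^b$ is $O((r|\xi''|)^{-b})$, uniformly for $a$ in a bounded subset of $C^\infty$. This bound is trivial if $b=0$ or $r|\xi''|\le1$. Consequently, if $|k(\xi)|\le k_0(|\xi|)$,
\begin{equation}\label{eq:key}
\Big|r^b\iiint e^{i\langle w,\xi\rangle}a\,k\,d\theta\,d\theta'd\xi\Big|\le C\int\frac{k_0(|\xi|)}{|\xi''|^{b}}\,d\xi=C'\int_0^\infty k_0(s)s^{m-1}ds,
\end{equation}
uniformly up to $r=0$.

Consider the term $j=0$ with $a_0$ replaced by $1$. We have
\[
\int_{S^b}e^{i\langle\theta,\eta\rangle}d\theta=(2\pi)^{\frac{b+1}2}|\eta|^{-\nu}J_\nu(|\eta|),\qquad
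c_m=\frac{c_{m-1}}\pi\int_0^1(1-s^2)^{\frac{m-1}2}ds .
\]
Hence this term contributes exactly $\int f(s)\,d_se^\kappa(x,s)$ to \eqref{eq:trace}, and by \eqref{eq:key}, $|d_se^\kappa|\le Cs^{m-1}ds$. The difference $a_0-1$ is a combination of the components of $w$ with smooth coefficients. One integration by parts in $\xi$ bounds its contribution by \eqref{eq:key} with $k_0=|f'|$. Altogether,
\begin{equation}\label{eq:comp}
\Big|\int f\,d(e-e^\kappa)\Big|\le C\int_0^\infty\Big(|f'|+\sum_{j=1}^J|D^jf|\Big)s^{m-1}ds+C\sup_t|t\hat f(t)| .
\end{equation}

Let $E$ and $E^\kappa$ be the odd extensions of $e(x,\cdot)$ and $e^\kappa(x,\cdot)$ from $(0,\infty)$. Choose real even functions $\rho,\rho_+$ with Fourier transforms in $C_c^\infty(-\delta,\delta)$, such that $\hat\rho=1$ near $0$ and $\rho_+\ge1_{[-1,1]}$. Taking $f(s)=\rho_+(s-\la)+\rho_+(s+\la)$ in \eqref{eq:comp} gives
\begin{equation}\label{eq:window}
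E(\la+1)-E(\la-1)\le C(1+|\la|)^{m-1}.
\end{equation}
As $E$ is monotone, $|E-\rho*E|\le C(1+|\la|)^{m-1}$. The same bound holds for $E^\kappa$. Now take $f=\rho*1_{[-\la,\la]}$ with $\la\geq1$. Then $\int f\,de=(\rho*E)(\la)$, and likewise for $e^\kappa$. Furthermore $t\hat f(t)=2\hat\rho(t)\sin\la t$, and
\[
|f'(s)|+\la\,|D^jf(s)|\le C_L(1+|s-\la|)^{-L},\qquad s\ge0,\quad 1\le j\le J,
\]
for every $L$. Thus \eqref{eq:comp} gives $\rho*(E-E^\kappa)=O(\la^{m-1})$, which proves \eqref{eq:local}.

Finally, let $x\in X_0$ be fixed, and use \eqref{eq:had} with the last choice of $f$ in an interior chart at $x$. The terms with $j\geq1$ are $O(\la^{m-2})$, and the term with $R$ tends to zero by the Riemann--Lebesgue lemma. Since $\rho$ is even, we get
\begin{equation}\label{eq:smooth}
(\rho*E)(\la)=c_m\la^m+o(\la^{m-1}).
\end{equation}
Put $I(\Lambda)=\int_0^\Lambda E$. By \eqref{eq:window},
\[
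(\rho*I-I)(\Lambda)=\frac12\int\rho(s)\big(I(\Lambda+s)+I(\Lambda-s)-2I(\Lambda)\big)ds=O(\Lambda^{m-1}).
\]
Integrating \eqref{eq:smooth} now yields \eqref{eq:mean}.
\end{proof}

The boundary term in Weyl's law comes from the following computation.

\begin{lemma}\label{lem:bessel}
One has $\int_0^\infty\Phi_b(R)\,dR=c_{m-1}(1-b)/4$. For $m\ge2$, $\Phi_b(R)=O((1+R)^{-3/2})$. For $m=1$ the integral is improper, and $R\,\Phi_b(R)=G_\nu(R)$ is bounded with mean value zero.
\end{lemma}

\begin{proof}
We use standard formulae from Watson \cite{Wa}, valid for $\nu>-1$. Lommel's integral reads
\[
G_\nu(R)=\frac{R^2}2\big(J_\nu(R)^2+J_{\nu+1}(R)^2\big)-\nu RJ_\nu(R)J_{\nu+1}(R)-\frac R\pi .
\]
Inserting the first two terms of Hankel's expansion gives
\begin{equation}\label{eq:G}
G_\nu(R)=-\frac1{2\pi}\cos(2R-\nu\pi)+O(1/R).
\end{equation}
In particular, $G_\nu+G_{\nu+1}\to0$. Since $\int_0^\infty J_\nu J_{\nu+1}=1/2$, Lommel's integral implies
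\[
\int_0^R\frac{G_\nu(s)}s\,ds=\frac{G_\nu(R)+G_{\nu+1}(R)}2-\nu\int_0^RJ_\nu J_{\nu+1}\longrightarrow-\frac\nu2=\frac{1-b}4 .
\]
This settles the case $m=1$. For $m\ge2$, integration by parts gives
\[
\Phi_b(R)=\frac{c_{m-1}}R\int_0^1 k(s)G_\nu(Rs)\,ds,\qquad k(s)=(m-1)s(1-s^2)^{\frac{m-3}2}.
\]
Since $\int_0^1k=1$, the value of the integral follows by dominated convergence. The Fourier transform of $k1_{[0,1]}$ is $O(R^{-1/2})$ and $k(s)/s$ is integrable, so the decay follows from \eqref{eq:G}.
\end{proof}

\section{The billiard flow and propagation of singularities}

By a \emph{ray} we mean a unit speed geodesic starting in $X_0$, reflected at $\partial X$, and continued as long as it stays in $X\setminus\Sigma$. In a boundary chart, rays are images of geodesics perpendicular to the orbits. They meet $\partial X$ transversally and at isolated times. The resulting billiard flow preserves the Liouville measure on the unit sphere bundle $SX_0$. We call $X$ \emph{non-periodic} if the initial vectors of periodic rays form a null set. This forces $m\ge2$.

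\begin{lemma}\label{lem:dyn}
Let $X$ be non-periodic. Then for almost every $x\in X_0$, almost every ray from $x$ exists for all positive times and never returns to $x$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:1}, the $h$-neighborhood of $\Sigma$ has volume $O(h^{m-\alpha})=O(h^{3/2})$. A ray that ceases to exist before time $T$ lies in this neighborhood at one of the times $kh$, $0\le k\le T/h$. Such rays have measure $O(h^{1/2})$ for every $h$, and hence measure zero.

Suppose that the ray with initial vector $(x,\xi)$ returns to $x$ at time $t>0$ with velocity $\xi^*\ne\xi$. In local coordinates, let $\Psi(t,x,\xi)$ be its endpoint minus $x$. The derivatives of $\Psi$ in $t$ and along the flow are $\xi^*$ and $\xi^*-\xi$. If $\xi^*\neq-\xi$, they are independent. The nearby zeros of $\Psi$ then lie in a submanifold of codimension two, which projects to a null set in $SX_0$. If $\xi^*=-\xi$, the ray retraces itself, and so hits $\partial X$ perpendicularly at time $t/2$. The initial vectors of such rays form a set of dimension at most $m<2m-1$. The lemma follows by Fubini's theorem.
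\end{proof}

The next result is classical on smooth manifolds, see \cite{SV} and Sogge--Zelditch \cite{SZ}. We check that its proof needs no information about waves that hit $\Sigma$.

\begin{proposition}\label{prop:loop}
For $x$ as in Lemma \ref{lem:dyn}, one has $e(x,\la)=c_m\la^m+o(\la^{m-1})$.
\end{proposition}

\begin{proof}
We use normal coordinates at $x$ and the notation from the proof of Theorem \ref{thm:2}. Fix $T\ge1$. Call a direction $\xi$ \emph{good} if the rays with initial vectors $\pm\xi$ exist on $[0,T]$ and avoid $x$ on $(0,T]$. The good directions form an open set of full measure. Choose smooth even functions $a_1,a_2\geq0$ on $\R^m$, homogeneous of degree $0$ for $|\xi|\ge1$, with $a_1+a_2=1$, such that $a_1$ is supported in good directions and $\int_{S^{m-1}}a_2^2\le1/T$. Let $v_i$ be the inverse Fourier transform of $a_i$, multiplied by a real cut-off function equal to $1$ near $x$. Then $v_1+v_2=\delta_x$, and
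\[
E=E_{11}+2E_{12}+E_{22},\qquad E_{ik}(\la)=\operatorname{sgn}(\la)\sum_{\la_j\le|\la|}\langle v_i,u_j\rangle\langle v_k,u_j\rangle .
\]

We first show that $w(t)=\cos(t\sqrt\Delta)v_1$ is smooth near $(0,T)\times\{x\}$. The space $\D=\bigcap_k\operatorname{dom}\Delta^k$ is preserved by the wave equation. It contains the invariant test functions of every elementary chart, and its elements are smooth on $X_0$.

Let $c$ be a good ray. Choose $0=t_0<\dots<t_L=T$ with $c(t_i)\in X_0$ for $i<L$. We take the subdivision so fine that $c([t_i,t_{i+1}])$ lies in an elementary chart in which solutions with data supported near the fiber over $c(t_i)$ stay compactly supported until slightly after $t_{i+1}$. Consider a solution whose Cauchy data at $t_i$ are, modulo $\D$, supported near $c(t_i)$ and generate singularities only near one null bicharacteristic over $c$. Lift these data to the chart. Their wave front set consists of covectors conormal to the fibers. By the propagation of singularities for $\partial_t^2+P$, the singularities travel along geodesics perpendicular to the fibers, that is, over rays close to $c$. At time $t_{i+1}$, cut off the Cauchy data near $c(t_{i+1})$. The discarded part consists of invariant test functions and so lies in $\D$. We can therefore repeat the step.

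Thus, if the initial conic neighborhood is small enough, the singularities follow the billiard flow up to time $T$. By compactness, a pseudodifferential partition of unity splits the Cauchy data $(v_1,0)$ into finitely many pieces of this kind, and the assertion about $w$ follows. Now $v_k$ is the sum of a test function and a distribution supported arbitrarily close to $x$. Hence the Fourier transforms $2\langle w(t),v_k\rangle$ of $dE_{1k}$ are smooth for $0<|t|<T$.

For small $\delta$ and $\hat\psi\in C_c^\infty(-\delta,\delta)$, the short time parametrix gives
\[
(\psi*dE_{ii})(\la)=(2\pi)^{-m}\hat\psi(0)\,\la^{m-1}\int_{S^{m-1}}a_i^2+o(\la^{m-1}),
\]
see \cite{Ho}, Section 29.1, or \cite{SZ}. For $i=1$, the smoothness just proved extends this to $\hat\psi\in C_c^\infty(-T,T)$. Take $\psi=\rho_+$ for $i=2$ and $\psi=\rho_+(T\,\cdot)$ for $i=1$. For large $\la$, the mass of $dE_{22}$ on $[\la-1,\la+1]$ and that of $dE_{11}$ on $[\la-1/T,\la+1/T]$ are then at most $C\la^{m-1}/T$, with $C$ independent of $T$. By the Cauchy--Schwarz inequality, the variation of $E'=E_{11}+2E_{12}$ on the latter interval has a bound of the same form. With $\rho_T=T\rho(T\,\cdot)$, write
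\[
E-\rho*E=(E_{22}-\rho*E_{22})+(E'-\rho_T*E')+(\rho_T-\rho)*E'.
\]
The first two terms are at most $C\la^{m-1}/T$ for large $\la$. The third decreases rapidly, since $\hat\rho_T-\hat\rho$ is supported in $0<|t|<T$. As $T$ is arbitrary, the proposition follows from \eqref{eq:smooth}.
\end{proof}

\section{Asymptotics for the integrals $N_i(\la)$}

Order the charts of Theorem \ref{thm:1} by decreasing scale, and put
\[
Z_i=\kappa_i(B_{1/2})\setminus\bigcup_{k<i}\kappa_k(B_{1/2}),\qquad N_i(\la)=\int_{Z_i}e(x,\la)\,d\vol(x).
\]
For a Borel set $Z\subset X$ write
\[
\beta(Z)=\int_{Z\cap\partial X}(1-b)\,d\vol_{m-1},\qquad Q(Z,\la)=c_m\vol(Z)\,\la^m+\frac{c_{m-1}}4\,\beta(Z)\,\la^{m-1}.
\]
As the charts lie in finitely many bounded families,
\begin{equation}\label{eq:vol}
\vol(Z_i)\le C\tau_i^m,\qquad \vol_{m-1}(Z_i\cap\partial X)\le C\tau_i^{m-1}.
\end{equation}
By Theorem \ref{thm:1}, the complement of $\bigcup Z_i$ has vanishing $(m-1)$-dimensional Hausdorff measure. Thus $\vol(X)$ and $\vol_{m-1}(\partial X)$ are finite, and $Q(X,\la)=\sum_iQ(Z_i,\la)$.

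\begin{proposition}\label{prop:Ni}
Put $R_i(\la)=N_i(\la)-Q(Z_i,\la)$ for $\la\ge1/\tau_i$, and $R_i(\la)=0$ otherwise. Then
\[
|R_i(\la)|\le C(\tau_i\la)^{m-1}
\]
with $C$ independent of $i$. For each $i$ one has $\int_0^\Lambda R_i=o(\Lambda^m)$, and if $X$ is non-periodic, $R_i(\la)=o(\la^{m-1})$.
\end{proposition}

\begin{proof}
For $\la\ge1/\tau_i$ we write
\[
R_i(\la)=\int_{Z_i}(e-e^{\kappa_i})\,d\vol+\Big[\int_{Z_i}e^{\kappa_i}\,d\vol-Q(Z_i,\la)\Big].
\]
The first term is $O((\tau_i\la)^{m-1})$ by \eqref{eq:local} and \eqref{eq:vol}. For fixed $x\in X_0$, Lemma \ref{lem:bessel} shows that $e^{\kappa_i}(x,\la)-c_m\la^m$ is $O(\la^{m-3/2})$ if $m\ge2$, and has mean value zero if $m=1$. The other two assertions for the first term therefore follow from \eqref{eq:mean} and Proposition \ref{prop:loop} by dominated convergence, with \eqref{eq:local} as majorant.

The bracket vanishes for an interior chart. In a boundary chart, use the coordinates $y$ and $r=|z|$, in which $d\vol=\tau_i^m\,j(y,r)\,dy\,dr$ with $j=\det(g_{ik})^{1/2}$. Then
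\[
\int_{Z_i}(e^{\kappa_i}-c_m\la^m)\,d\vol=(\tau_i\la)^{m-1}\int\!\!\int_0^\infty(1_{Z_i}j)\Big(y,\frac R{\tau_i\la}\Big)\Phi_b(R)\,dR\,dy .
\]
The frontier of $\kappa_k(B_{1/2})$ meets $\partial X$ at most in the image of $\{|y|=1/2,\ z=0\}$. Hence $1_{Z_i}$ is continuous at almost every point of $\partial X$. For $m\geq2$, the function $\Phi_b$ is integrable. The double integral is then uniformly bounded, and by Lemma \ref{lem:bessel} it converges to $\tau_i^{1-m}c_{m-1}\beta(Z_i)/4$. For $m=1$ the same is true, because $j=1$ and there are only finitely many $Z_i$, each a finite union of intervals. So the bracket is uniformly $O((\tau_i\la)^{m-1})$, and is $o(\la^{m-1})$ for each $i$.
\end{proof}

\section{Statement of the main result}\label{sec:main}

It remains to add up the contributions of the charts.

\begin{theorem}\label{thm:main}
Let $X$ be the space of leaf closures of a singular Riemannian foliation on a closed connected Riemannian manifold $M$, or more generally the quotient of any model on $M$. Assume that $m=\dim X\ge1$. Let $N(\la)$ be the number of eigenvalues of the basic Laplacian not exceeding $\la^2$, and define $R(\la)$ by
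\[
N(\la)=c_m\vol(X)\,\la^m+\frac{c_{m-1}}4\,\beta(X)\,\la^{m-1}+R(\la),\qquad\beta(X)=\int_{\partial X}(1-b)\,d\vol_{m-1},
\]
where $b$ is the drop of the fiber dimension. The integral converges absolutely, and as $\la,\Lambda\to\infty$,
\begin{enumerate}
\item $R(\la)=O(\la^{m-1})$;
\item $\Lambda^{-1}\int_0^\Lambda R(\la)\,d\la=o(\Lambda^{m-1})$;
\item $R(\la)=o(\la^{m-1})$, provided that the periodic rays in $X$ have measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Convergence was shown in the previous section. Apply Theorem \ref{thm:1} with $h=1/\la$. By Lemma \ref{lem:apriori}, the complement of $\bigcup_{\tau_i\ge1/\la}Z_i$ contributes $O(\la^\alpha)$ to $N(\la)=\int_X\sum_{\la_j\le\la}u_j^2\,d\mu$. By \eqref{eq:vol},
\[
\sum_{\tau_i<1/\la}|Q(Z_i,\la)|\le C\sum_{\tau_i<1/\la}(\tau_i\la)^{m-1}\le C\la^\alpha\sum_i\tau_i^\alpha .
\]
Therefore
\[
R(\la)=\sum_iR_i(\la)+O(\la^{m-3/2}).
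\]
Since $\sum_i\tau_i^{m-1}<\infty$, all three assertions follow from Proposition \ref{prop:Ni}, the last two by dominated convergence in $i$.
\end{proof}

\begin{remark}
A boundary component contributes like a Neumann boundary if $b=0$, not at all if $b=1$, and like a Dirichlet boundary if $b=2$. By (2), one always has
\[
\operatorname{tr}e^{-t\Delta}=(4\pi t)^{-m/2}\Big(\vol(X)+\frac{\sqrt{\pi t}}2\,\beta(X)+o(\sqrt t)\Big),\qquad t\to0^+,
\]
so that $\beta(X)$ is a spectral invariant. The hypothesis of (3) holds, for instance, for every product of two foliations whose quotients have positive dimension. Indeed, two periodic rays in the factors combine to a periodic ray for only countably many ratios of their speeds.
\end{remark}

Let us finally take for $M$ the unit sphere $S^n$. Let $A=\bigoplus A_k$ be the graded algebra of polynomials on $\R^{n+1}$ whose homogeneous components are constant on the fibers, and $H(z)=\sum\dim A_k\,z^k$ its Hilbert series. By Lytchak--Radeschi \cite{LR}, $A$ is finitely generated, and averaging over the fibers commutes with the Laplacian. Both facts persist on passing to $K$-invariants. Thus $H$ is a rational function over $\mathbb Q$, and $\Delta$ has the eigenvalues $k(k+n-1)$ with multiplicities $m_k=\dim A_k-\dim A_{k-2}$. Since $N(\la)$ grows like $\la^m$, its jumps $m_k$ are not $o(k^{m-1})$. The estimate (1) is therefore optimal for every such foliation.

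\begin{corollary}
The Laurent expansion of $H$ at $z=1$ begins with $\gamma_0(1-z)^{-m-1}+\gamma_1(1-z)^{-m}$, where
\[
\gamma_0=\frac{\vol(X)}{|S^m|},\qquad \gamma_1=\frac{n-m}2\,\gamma_0+\frac{\beta(X)}{4\,|S^{m-1}|}.
\]
In particular, $\beta(X)$ is a rational multiple of $|S^{m-1}|$.
\end{corollary}

\begin{proof}
Assertion (2), two integrations by parts, and the identity $k!\,c_k=2/|S^k|$ give
\[
\sum_je^{-s\la_j}=\frac{2\vol(X)}{|S^m|}\,s^{-m}+\frac{\beta(X)}{2|S^{m-1}|}\,s^{1-m}+o(s^{1-m}),\qquad s\to0^+ .
\]
Since $\sqrt{k(k+n-1)}=k+(n-1)/2+o(1)$, the left hand side equals
\[
e^{-s(n-1)/2}(1-e^{-2s})H(e^{-s})+o(s^{1-m}).
\]
Now insert $1-e^{-2s}=2se^{-s}(1+O(s^2))$ and $1-e^{-s}=se^{-s/2}(1+O(s^2))$, and compare coefficients.
\end{proof}

\begin{remark}
The value of $\gamma_0$ is due to Lin--Mendes--Radeschi \cite{LMR}. The formula for $\gamma_1$ contains two classical identities. For a finite group $K\subset O(n+1)$ it says that $2|K|\gamma_1$ is the number of reflections in $K$. For an isoparametric foliation with $g$ principal curvatures and multiplicities $b_1,b_2$, one has $H(z)=(1-z^2)^{-1}(1-z^g)^{-1}$, and the formula becomes M\"unzner's relation $2(n-1)=g(b_1+b_2)$, see \cite{Mu}.
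\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} M.~M. Alexandrino, \emph{Desingularization of singular Riemannian foliation}, Geom. Dedicata \textbf{149} (2010).

\bibitem{AR} M.~M. Alexandrino and M.~Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017).

\bibitem{BH} J.~Br\"uning and E.~Heintze, \emph{Representations of compact Lie groups and elliptic operators}, Invent. Math. \textbf{50} (1979).

\bibitem{BGP} Yu.~Burago, M.~Gromov, and G.~Perelman, \emph{A.~D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem{CC} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996).

\bibitem{Do} H.~Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. \textbf{237} (1978).

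\bibitem{DG} J.~J. Duistermaat and V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975).

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

\bibitem{Iv} V.~Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, 1998.

\bibitem{LMR} S.~Lin, R.~A.~E. Mendes, and M.~Radeschi, \emph{A Weyl's law for singular Riemannian foliations with applications to invariant theory}, arXiv:2312.06533.

\bibitem{LR} A.~Lytchak and M.~Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem{LT} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010).

\bibitem{MR} R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications to smooth basic functions}, Trans. Amer. Math. Soc. \textbf{371} (2019).

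\bibitem{Mo} P.~Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.

\bibitem{Mu} H.~F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980).

\bibitem{Rad} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem{Ra1} P.~Ramacher, \emph{Singular equivariant asymptotics and the moment map I}, arXiv preprint, 2009.

\bibitem{Ra2} P.~Ramacher, \emph{Singular equivariant asymptotics and Weyl's law}, J. Reine Angew. Math. \textbf{716} (2016), arXiv:1001.1515.

\bibitem{Ri} K.~Richardson, \emph{Traces of heat operators on Riemannian foliations}, Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:0710.1324.

\bibitem{SV} Yu.~Safarov and D.~Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

\bibitem{Se} R.~Seeley, \emph{A sharp asymptotic remainder estimate for the eigenvalues of the Laplacian in a domain of $\R^3$}, Adv. Math. \textbf{29} (1978).

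\bibitem{SZ} C.~D. Sogge and S.~Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. \textbf{114} (2002).

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. \textbf{75} (1996).

\bibitem{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
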